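# On finite groups acting on rational homology 4-spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** *We prove that a finite group has a faithful, smooth, orientation-preserving action on some rational homology 4-sphere if and only if each of its hyperelementary subgroups embeds in SO(5). The nonabelian simple groups which occur are PSL(2,q) for q = 4, 8, 9, 16, 25. The whole group embeds in SO(5) whenever its Sylow subgroups are cyclic at the primes dividing the order of the first homology. For smooth actions this extends the known classification for integer homology 4-spheres.*

## 1. Introduction

This paper determines the finite groups which act on a rational homology 4-sphere, that is, on a closed oriented 4-manifold with the rational homology of $S^4$, and compares them with the finite subgroups of ${\rm SO}(5)$. Throughout, actions on 4- and 5-manifolds are smooth, faithful and orientation-preserving.

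In dimension three there is nothing to classify: Cooper and Long [CL] showed that every finite group acts freely on some rational homology 3-sphere.

In dimension four, Mecchia and Zimmermann [MeZ1], [MeZ2] proved that a finite group acting on an *integer* homology sphere embeds in ${\rm SO}(5)$, apart from possible solvable 2-fold extensions of subgroups of ${\rm SO}(4)$. Chen, Kwasik and Schultz [CKS] removed this exception. Both proofs rest on Smith theory, by which an element of prime order fixes two points or a 2-sphere. On a rational homology sphere the fixed set may have many components, of large genus or nonorientable, and new groups appear.

A finite group is *hyperelementary* if it is a semidirect product $C\rtimes P$ of a cyclic group $C$ and a $p$-group $P$ of coprime order. Our main result is the following.

**Theorem 1.** *For a finite group $G$ the following are equivalent:*

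*i) $G$ acts on a rational homology 4-sphere;*

*ii) $G$ acts on a compact, oriented, rationally acyclic 5-manifold;*

*iii) every hyperelementary subgroup of $G$ is isomorphic to a subgroup of ${\rm SO}(5)$.*

The embeddings in iii) need not be compatible with each other. For example, $\mathbb A_5\times\mathbb A_5$ and the Frobenius groups $(\mathbb Z_2)^3\rtimes\mathbb Z_7$ and $(\mathbb Z_5)^2\rtimes\mathbb Z_3$ satisfy iii), although none of them lies in ${\rm SO}(5)$.

**Corollary.** *The nonabelian finite simple groups acting on rational homology 4-spheres are exactly*
$$\mathbb A_5,\quad \mathbb A_6,\quad {\rm PSL}(2,8),\quad {\rm PSL}(2,16),\quad {\rm PSL}(2,25).$$

The next result locates the torsion which is needed for a group outside ${\rm SO}(5)$ to act. Its special case $H_1(M)=0$ is the theorem of [MeZ2] and [CKS] for smooth actions.

**Theorem 2.** *Let a finite group $G$ act on a rational homology 4-sphere $M$. If the Sylow $p$-subgroups of $G$ are cyclic for every prime $p$ dividing $|H_1(M;\mathbb Z)|$, then $G$ is isomorphic to a subgroup of ${\rm SO}(5)$.*

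The hard part of Theorem 1 is again a problem of index two. A group $C\rtimes P$ with $p=2$ has an orbit of at most two points, and we must construct a representation of the whole group. In place of Smith theory we use the equivariant index theorem, gauge theory, and duality in the exterior of a fixed surface. Our arguments therefore need smoothness, whereas [MeZ2] and [CKS] also treat locally linear actions; see section 5.

## 2. Preliminaries

From now on $M$ is a rational homology 4-sphere with an action of a finite group and an invariant metric. Representations are real unless stated otherwise. If $T$ is an oriented representation, $-T$ has the opposite orientation. We regard ${\rm O}(4)$ as a subgroup of ${\rm SO}(5)$. The Frattini subgroup $\Phi(P)$ of a 2-group $P$ is the intersection of its subgroups of index two.

Point stabilizers embed in ${\rm SO}(4)$. For a nontrivial cyclic group $C$, the fixed set $M^C$ consists of points and surfaces, and $\chi(M^C)=2$ by the Lefschetz formula. The pointwise stabilizer of a connected surface is a cyclic group of rotations of the normal planes. If its order exceeds two, the surface is orientable, and an element leaving the surface invariant centralizes or inverts this group according as it preserves or reverses the orientation. All intersection numbers of oriented surfaces in $M$ vanish.

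Counting cells gives the following fact.

$(*)$ *A $p$-group acting on a compact manifold $X$ has a fixed point if $\chi(X)\not\equiv0 \pmod p$. A 2-group has an orbit of at most two points if $\chi(X)\not\equiv 0\pmod 4$.*

Let $F\subset M$ be an invariant closed surface, possibly disconnected or nonorientable. Its orientation double cover is a Riemann surface, on which the normal bundle becomes a holomorphic line bundle. The group acts holomorphically and commutes with the antilinear deck involution. So $H^0-H^1$ of this line bundle is the complexification of a virtual real representation $J(F)$. By Riemann–Roch,
$$\dim J(F)=\chi(F)+2\,F\cdot F,$$
where $F\cdot F$ is the normal Euler number.

Lemma 1 below reduces the embedding problem to finding small representations with prescribed central characters. Lemmas 2 and 3 control isolated fixed points. Lemma 4 is needed for a single family of groups.

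**Lemma 1.** *Let $G=C\rtimes P$, with $C$ cyclic of odd order and $P$ a 2-group. Let $B$ be the group of central elements of $G$ of order at most two.*

*a) The dimension of an irreducible representation of $G$ is a power of two. Hence $G$ embeds in ${\rm SO}(5)$ if and only if it embeds in ${\rm O}(4)$.*

*b) A representation of $G$ is faithful if it is faithful on $C$ and on $B$.*

*c) If $B$ is noncyclic and $G$ embeds in ${\rm O}(4)$, then $G$ embeds in ${\rm O}(2)\times{\rm O}(2)$.*

*d) Let $C^0\subset C$ be generated by the elements of prime order. If $C^0\rtimes P$ embeds in ${\rm O}(4)$, so does $G$.*

*Proof.* a) The complex character degrees divide $|P|$ by Itô's theorem [I, 6.15]. So a representation in ${\rm SO}(5)$ has a 1-dimensional summand, which is the determinant of its complement.

b) A nontrivial normal subgroup meeting $C$ trivially lies in $P$, centralizes $C$ and meets the center of $P$.

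c) A faithful representation is reducible, and a) applies.

d) The image of $C^0$ lies in the torus $\mathbb T$ of maps which are complex scalars on its nontrivial isotypic components and the identity on the trivial one. The group $P$ normalizes $\mathbb T$. Extend $C^0\to\mathbb T$ to $C$ and average over $P$, which is possible because ${\rm Hom}(C,\mathbb T)$ has odd order. This extends the representation to $G$, and b) applies. ∎

If $g$ fixes a point $y$ of a manifold $X$, the inclusion of $y$ induces a map from $B\langle g\rangle$ to the Borel construction $X_{\langle g\rangle}$. Let $\sigma_y(g)\in H_1(X_{\langle g\rangle})$ be the image of $g$. It is constant on each component of $X^g$.

The next lemma extends the theorem of Atiyah and Bott [AB] on actions with two fixed points. Related cancellation results are in [HL] and [L].

**Lemma 2.** *Let a cyclic group $C$ of odd squarefree order act on a closed, connected, oriented 4-manifold $X$ with $b_2(X)=0$. Let $h\in C$ have prime order $p$, and let $x\in X^C$ be isolated in $X^h$. Then exactly one point $x'\ne x$ of $X^h$ satisfies $\sigma_{x'}(h)=\sigma_x(h)$. It is fixed by $C$, and $T_{x'}X\cong -T_xX$ as oriented representations of $C$.*

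We call $x'$ the *partner* of $x$. This relation is symmetric and is preserved by the normalizer of $\langle h\rangle$.

*Proof.* *Uniqueness.* Remove balls around the isolated fixed points of $h$ and divide by $\langle h\rangle$. This gives a manifold $X_0$ bounded by lens spaces. Since $H_2(X_0;\mathbb Q)=0$, the linking form of $\partial X_0$ vanishes on the kernel of $H_1(\partial X_0)\to H_1(X_0)$.

For an isolated $y\in X^h$ let $\gamma_y$ be the class defined by $h$ in the corresponding lens space, and put $\gamma_y=0$ for the other fixed points. Then $\sigma_y(h)$ and $\gamma_y$ have the same image in $H_1(X_0)$. Two different points $x',x''$ as in the statement would give elements $\gamma_x-\gamma_{x'}$ and $\gamma_x-\gamma_{x''}$ of the kernel with linking number ${\rm lk}(\gamma_x,\gamma_x)\neq0$. So there is at most one such point, and it is isolated.

*Vanishing of the Dirac index.* A spin$^c$ structure is a ${\rm Spin}(4)$-equivariant line bundle over the frame bundle on which $-1$ acts as $-1$. As $|C|$ is odd, the tensor product of the $C$-translates of such a bundle is a $C$-equivariant spin$^c$ structure.

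We claim that the Dirac operator $D$ of every equivariant spin$^c$ structure has equivariant index zero. For prime order this follows from Baraglia's work [Ba], and the argument is the same in general. Fix an invariant connection. On spinors and coexact 1-forms, the monopole map is an $S^1\times C$-equivariant compact perturbation of $D\oplus d^+$ under which bounded sets have bounded preimages [BF, Proposition 3.1]. Here $d^+$ is an isomorphism.

Restrict the map to invariant forms and to the spinors in one isotypic component of $C$. Finite dimensional approximation [BF, section 2] gives an $S^1$-map
$$(\mathbb R^m\oplus\mathbb C^{k+d})^+\to(\mathbb R^m\oplus\mathbb C^{k})^+$$
of degree $\pm1$ on the fixed spheres, where $d$ is the corresponding multiplicity in the index. Such a map exists only if $d\le0$ [Ba, section 3]. The multiplicities add up to $(c_1^2-{\rm sign}(X))/8=0$, so they all vanish. The same holds for subgroups of $C$.

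*Existence.* Let $g\in C$ have order divisible by $p$. A character $\varphi$ of $H_1(X_{\langle g\rangle})$ defines a flat equivariant line bundle. Twisting by it multiplies the contribution of the component of $y\in X^g$ to the fixed point formula [AS] by $\varphi(\sigma_y(g))$. The total is zero for all $\varphi$. By independence of characters, the contributions of the components with $\sigma_y(g)=\sigma_x(g)$ add up to zero.

By transfer, such a point $y$ also satisfies $\sigma_y(h)=\sigma_x(h)$. The contribution of $x$ is $\xi(g)/\Delta_x(g)\neq 0$, where $\xi$ is a character of $C$ and, for $T_xX=\lambda\oplus\mu$ with complex characters $\lambda,\mu$,
$$\Delta_x=\alpha+\bar\alpha-\beta-\bar\beta,\qquad \alpha^2=\lambda\mu,\quad\beta^2=\lambda\bar\mu .$$
Hence $x'$ exists and is fixed by $g$, in particular by a generator of $C$. As $\Delta_x,\Delta_{x'}$ are real and the numerators have odd order, $\Delta_x(g)+\Delta_{x'}(g)=0$.

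Thus the virtual character $\Delta_x+\Delta_{x'}$ vanishes outside the subgroup of index $p$. Its multiplicities are constant on cosets of a group of $p$ characters, and invariant under complex conjugation. The positive ones add up to at most four, and likewise the negative ones. A nontrivial coset and its conjugate contain $2p>4$ characters, so only the trivial coset can occur. The degree is zero, so $\Delta_x+\Delta_{x'}=0$.

Since $\alpha\neq\beta^{\pm1}$, the pairs $\{\alpha,\bar\alpha\}$ and $\{\beta,\bar\beta\}$ are interchanged at $x'$. This means $T_{x'}X\cong-T_xX$. ∎

**Lemma 3.** *Let a cyclic group $C$ of odd squarefree order act on $M$. Each oriented representation $T$ occurs at as many isolated points of $M^C$ as $-T$.*

*Proof.* Write $T=\lambda\oplus\mu$. If a prime divides the orders of both $\lambda$ and $\mu$, use Lemma 2.

Otherwise $C=C_1\times C_2$, and $\lambda,\mu$ are faithful characters of $C_1,C_2$. Let $F_1$ be the union of the surfaces in $M^{C_1}$ which have normal representation $\lambda$ and are not fixed by $C$. Orient it by means of $\lambda$, and define $F_2$ in the same way from $\mu$. These surfaces are transverse, and their positive and negative intersection points are the points of type $T$ and $-T$. Now use $F_1\cdot F_2=0$. ∎

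The next proof combines duality in infinite cyclic covers, as used in knot concordance [CG], with the relation between invariant forms and fixed points studied in [ACH].

**Lemma 4.** *Let $\Gamma=\mathbb Z_q\rtimes(\langle t\rangle\times\langle s\rangle)$ act on $M$, where $q$ is an odd prime, $t$ has order four, $s$ has order two, and both invert $\mathbb Z_q$. Let $F$ be a connected, orientable, invariant surface, fixed pointwise by $z=t^2$ but not by $\mathbb Z_q$. If $t$ preserves and $s$ reverses the orientation of $F$, then $|F^{\mathbb Z_q}|$ is divisible by four.*

*Proof.* *A local system on $F$.* Let $E$ be an invariant exterior of $F$, with circle bundle $\pi:\partial E\to F$. Let $\varepsilon$ be the orientation character of $F$, with kernel $\Gamma^+$. Since $H^2(M;\mathbb Q)=0$, some map $f_0:E\to S^1$ has positive degree on the fibers of $\pi$. Then $f=\prod_{g\in\Gamma}(f_0\circ g)^{\varepsilon(g)}$ satisfies $f\circ g=f^{\varepsilon(g)}$ and has even degree $2n>0$ on the fibers.

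For a module $V$ and a unit $u$, let $V_u$ be the pullback under $f$ of the local system with fiber $V$ and monodromy $u$. The group $\Gamma$ acts on $V_u\oplus V_{u^{-1}}$; the summands are preserved by $\Gamma^+$ and exchanged by $s$.

Choose a root of unity $\zeta$ of 2-power order with $\zeta^n=-1$. Let $k=\mathbb Q_q(\zeta,i)$, an unramified extension of $\mathbb Q_q$ with ring of integers $\mathcal O$. On $\partial E$ we have $\mathcal O_\zeta=\pi^*\mathcal L$ for a $\Gamma^+$-equivariant local system $\mathcal L$ on $F$, on which $z$ acts as $\zeta^n=-1$. The element $s$ maps $\mathcal L$ to its dual $\mathcal L^{-1}$.

The system $\mathcal L$ is nontrivial. Otherwise it has a generating section $e$ with $te=\pm ie$. Then $t(se)=\pm i\,se$ with the same sign, contradicting the $t$-invariance of $\langle e,se\rangle\ne0$.

The monodromy has 2-power order, so $\mathcal L$ is also nontrivial modulo $q$. Its cohomology is therefore concentrated in degree one, and $\Lambda=H^1(F;\mathcal L)$ and $\Lambda'=H^1(F;\mathcal L^{-1})$ are dual free $\mathcal O$-modules.

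*Two subspaces which annihilate each other.* Put $R=k[[\tau]]$, $Q=k((\tau))$ and $u=\zeta(1+\tau)$. A superscript minus denotes the part where $z=-1$. As $z$ acts trivially on the rational cohomology of $M$ and of $(M,E)$, we have $H^*(E;k)^-=0$. Since $u$ is transcendental over $k$, semicontinuity gives $H^*(E;Q_u)^-=0$. So the Bockstein map
$$\delta:H^1(E;(Q/R)_u)^-\to H^2(E;R_u)^-$$
is an isomorphism.

The monodromy along a fiber of $\pi$ is $(1+\tau)^{2n}$. Hence $\delta$ is an isomorphism on $\partial E$ too, and $a\mapsto\tau^{-1}\pi^*a$ identifies $\Lambda\otimes k$ with $H^1(\partial E;(Q/R)_u)$. Let $L\subset\Lambda\otimes k$ be the image of $H^1(E;(Q/R)_u)^-$. Define $L'\subset\Lambda'\otimes k$ in the same way from $u^{-1}$. Both are $\Gamma^+$-invariant, and $L'=sL$.

By Poincaré–Lefschetz duality with values in $Q/R$, the annihilator of $L'$ in $H^2(\partial E;R_u)$ is the image of $H^2(E;R_u)^-$, which is $\delta L$. Modulo $\tau$, the class $\delta(\tau^{-1}\pi^*a)$ is, up to sign, the product of $\pi^*a$ with the class of $f$ in $H^1(\partial E)$. Its pairing with $\tau^{-1}\pi^*a'$ is thus $\pm2n\tau^{-1}\int_Fa\cup a'$. So $L$ and $L'$ are exact annihilators for the cup product on $F$.

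Put $\Lambda_0=\Lambda\cap L$ and $\Lambda'_0=\Lambda'\cap L'$. Then $\Lambda_0'=s\Lambda_0$ is dual to $\Lambda/\Lambda_0$.

*Counting fixed points.* For an $\mathcal O\Gamma^+$-lattice $V$ with $z=-1$, let $\mathcal H(V)$ be the $i$-eigenspace of $t$ on the Tate group $\hat H^1(\mathbb Z_q;V)$, a vector space over $\mathcal O/q$. The pairing
$$\hat H^1(\mathbb Z_q;V)\times\hat H^1(\mathbb Z_q;V^*)\to\hat H^2(\mathbb Z_q;\mathcal O)$$
is perfect, and $t$ acts as $-1=i^2$ on the target. So $\mathcal H(V^*)$ is dual to $\mathcal H(V)$. In the exact sequence
$$\mathcal H(\Lambda_0)\to\mathcal H(\Lambda)\to\mathcal H(\Lambda/\Lambda_0)$$
the second map is therefore dual to $\mathcal H(\Lambda'_0)\to\mathcal H(\Lambda')$. Because $s$ commutes with $t$, it identifies this last map with the first one. The two maps in the sequence thus have equal rank, and $\dim\mathcal H(\Lambda)$ is even.

On the other hand, localization in equivariant Tate cohomology gives
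$$\hat H^1(\mathbb Z_q;\Lambda)\cong\hat H^2_{\mathbb Z_q}(F;\mathcal L)\cong\bigoplus_{y\in F^{\mathbb Z_q}}\hat H^2(\mathbb Z_q;\mathcal L_y).$$
Each summand is 1-dimensional, as $\mathcal O$ has no roots of unity of order $q$. The element $t$ fixes none of the points $y$, since it preserves the orientation of $F$ and inverts $\mathbb Z_q$. So it exchanges the summands in pairs, and $\dim\mathcal H(\Lambda)=|F^{\mathbb Z_q}|/2$. ∎

## 3. Proof of Theorem 1

Passing to the boundary shows that ii) implies i). We prove that iii) implies ii) in 3.1, and that i) implies iii) in the rest of the section.

**3.1** Suppose that $G$ satisfies iii).

The construction is in the spirit of Oliver [O]. By Solomon's induction theorem [I, 8.10],
$$1_G=\sum_H a_H\,{\rm Ind}_H^G1_H,$$
with integers $a_H$ and hyperelementary subgroups $H$. By Artin's theorem [I, 5.21], $|H|\,1_H$ is an integer combination of characters induced from trivial characters of cyclic subgroups. So we may assume $a_H\ge0$ whenever $H$ is noncyclic.

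If $a_H\ge0$, take $a_H$ copies of $G\times_HD^5$, for some embedding of $H$ in ${\rm SO}(5)$. If $a_H<0$, take $G\times_H(V\times D^2)$, where $V$ is a 3-dimensional orientable handlebody with $\chi(V)=a_H$ and the cyclic group $H$ rotates $D^2$. The rational homology of the disjoint union satisfies $H_0-H_1=1_G$.

Attach $m$ free orbits of 1-handles to obtain a connected oriented manifold $W_1$. Comparing characters gives $H_1(W_1;\mathbb Q)\cong(\mathbb QG)^m$. The nonfree points of $\partial W_1$ have codimension at least two. By general position, multiples of the $m$ basis elements are represented by embedded circles in the free part of $\partial W_1$ whose translates are all disjoint. Attaching free orbits of 2-handles along them gives a rationally acyclic 5-manifold.

**3.2** Suppose now that a hyperelementary group $G=C\rtimes P$ acts on $M$.

If $p$ is odd, then $P$ has a fixed point in $M^C$ by $(*)$, and $G$ embeds in ${\rm SO}(4)$. So let $p=2$, and let $B$ be as in Lemma 1. We must embed $G$ in ${\rm O}(4)$.

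We first treat the case $G=P$. As in [KM], we use that a virtual representation with given central character, and dimension not divisible by $2^{j+1}$, has a constituent of dimension at most $2^j$.

Let $I$ be the cokernel minus the kernel of the operator $d^*+d^+$ with coefficients in $TM$. The index theorem gives $\dim I=4$. For an involution $z$ with $n_z$ isolated fixed points, the fixed point formula [AS] gives
$${\rm tr}(z\,|\,I)=-2n_z.$$
Indeed, an isolated point contributes $-4(1+4+3)/16$, and on a fixed surface the equivariant Chern character of $TM\otimes\mathbb C$ vanishes.

For $1\neq z\in B$ let $F_z$ be the 2-dimensional part of $M^z$. The $G$-signature theorem gives $F_z\cdot F_z=0$. So $J(F_z)$ has dimension $2-n_z$, and $z$ acts on it as $-1$.

Suppose $B=\langle z\rangle$. The part of $I$ where $z=-1$ has dimension $2+n_z$, and its sum with $J(F_z)$ has dimension four. So some constituent has dimension at most four, and it is faithful.

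Suppose that $B$ contains a four-group $\{1,z_1,z_2,z_3\}$. Write $n_j=n_{z_j}$ and $J_j=J(F_{z_j})$. Let $a_j$ be the number of fixed points of the four-group at which $z_j$ acts as $-1$. For $\{i,j,k\}=\{1,2,3\}$, the holomorphic Lefschetz formula gives ${\rm tr}(z_j|J_i)=a_k-a_j$: an isolated fixed point of $z_j$ on $F_{z_i}$ contributes the sign by which $z_j$ acts on the normal plane.

Let $\chi_j$ be the character of the four-group with kernel $\langle z_j\rangle$, and let $U[\chi_j]$ be the dimension of the $\chi_j$-part of $U$. Then
$$I[\chi_1]=1+\tfrac12(n_2+n_3-n_1),\qquad J_i[\chi_j]=1+\tfrac12(a_k-a_j-n_i),$$
and consequently
$$I[\chi_1]+J_2[\chi_1]+J_3[\chi_2]-J_1[\chi_2]=2 .$$
So $z_3$, an arbitrary involution of $B$, acts as $-1$ in a representation of dimension at most two.

If $B$ has rank two, two such representations give an embedding in ${\rm O}(4)$. If $B$ has rank three and $|B\cap\Phi(P)|\le2$, one such representation and two sign characters suffice.

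In the remaining cases some point stabilizer of index at most two contains a subgroup $(\mathbb Z_2)^3$ of $B$. For rank at least four this follows from $(*)$. For rank three, choose $w$ generating $B$ modulo $B\cap\Phi(P)$ and apply $(*)$ to $M^w$. As $(\mathbb Z_2)^3$ is its own centralizer in ${\rm SO}(4)$, it is the whole stabilizer. So $P$ is $(\mathbb Z_2)^3$, $(\mathbb Z_2)^4$ or $\mathbb Z_4\times(\mathbb Z_2)^2$, and each of these embeds in ${\rm O}(4)$.

**3.3** Suppose that $G=C\rtimes P$ is a counterexample of minimal order.

Then $G$ has no fixed point. By 3.2 and Lemma 1 d), $C$ is nontrivial of odd squarefree order.

Partition $M^C$ according to the unoriented tangent representation of $C$. Each part has even Euler characteristic: it consists of orientable surfaces or, by Lemma 3, of an even number of points. Call a part *odd* if it is $G$-invariant and its Euler characteristic is $2$ modulo $4$. Since $\chi(M^C)=2$, the number of odd parts is odd. Choose one.

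If it consists of surfaces, we are in the following case.

(a) There is an invariant component $F$ of $M^C$ with $\chi(F)\equiv2\pmod 4$.

By $(*)$, some $x\in F$ then has a stabilizer $H$ of index two.

Otherwise the part consists of points with tangent representations $T=\lambda\oplus\mu$ and $-T$, each occurring an odd number of times. By $(*)$, the subgroup $H$ preserving the oriented class of $T$ fixes a point $x$ of type $T$. So $H$ has index two.

Automorphisms of $C$ are power maps, and one of them takes $T$ to $-T$. This forces $\mu\ne\lambda^{\pm1}$. Now $G$ acts on $\{\lambda^{\pm1},\mu^{\pm1}\}$ as an abelian group of signed permutations, and the elements outside $H$ change an odd number of signs. There are two possibilities.

(b) $G$ permutes the four characters cyclically.

(c) $G$ acts on $\lambda$ and $\mu$ through two different characters $\omega_1,\omega_2:P\to\{\pm1\}$.

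In all three cases $H$ preserves two orthogonal planes in $T_xM$. Let $H^+$ be the abelian subgroup acting by rotations on both. An element of $H\setminus H^+$ is an involution inverting $H^+$, so $H^+$ contains $C$ and $B\cap H$.

If $B$ were cyclic, we could choose a complex character of $H^+$ which is faithful on $C\times(B\cap H)$, extend it to $H\to{\rm O}(2)$ and induce to $G$. By Lemma 1 b) this would embed $G$ in ${\rm O}(4)$. Hence $B$ is noncyclic, and $P$ embeds in ${\rm O}(2)\times{\rm O}(2)$ by 3.2 and Lemma 1 c).

In cases (b) and (c), $H^+$ is the centralizer of $C$ in $G$. There $B$ is the four-group acting as $(\pm1,\pm1)$ on the two planes.

**3.4** Suppose that we are in case (a).

Let $K\supset C$ be the pointwise stabilizer of $F$. Each constituent of $J(F)$ restricts to a multiple of the normal representation of $K$, and $\dim J(F)\equiv2\pmod4$. So $G$ has a 2-dimensional representation $U$ which is faithful on $K$.

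The group $B'=B\cap\ker U$ acts faithfully on $F$ and preserves its orientation. If $|B'|\le2$, adding to $U$ a suitable 2-dimensional representation of $P$ embeds $G$ in ${\rm O}(4)$.

Otherwise $|B'|=4$, because $B'\cap H$ is cyclic. For $1\ne w\in B'$, the Riemann–Hurwitz formula gives $|F^w|\equiv2\pmod4$. By $(*)$, some point of $F$ is fixed by $w$ and $\Phi(P)$. But $B'$ has no fixed point on $F$, so $B'\cap\Phi(P)=1$. Then $U$ and two sign characters embed $G$ in ${\rm O}(4)$. So case (a) does not occur.

**3.5** Suppose next that we are in case (b).

Take a subgroup $\mathbb Z_\ell\subset C$ of prime order. A generator has rotation numbers $a,b\not\equiv0$ on $T$, with $b^2\equiv-a^2\pmod \ell$. In particular $\ell\ne3$ and $a\not\equiv\pm b$.

Fix $t\notin H$, and take partners with respect to $\mathbb Z_\ell$. The map $x\mapsto t^{-1}x'$ is an involution on the set of $H$-fixed points of type $T$. This set has odd cardinality, so we may choose $x$ with $x'=tx$.

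Let $u\in B$ act at $x$ as $-1$ on the plane with rotation number $a$ and trivially on the other plane. As $t$ commutes with $u$, at $tx$ the element $u$ acts as $-1$ on the plane with rotation number $\pm b$ and trivially on the other.

Remove balls around the isolated fixed points of $u$, divide by $u$, and double along the boundary if it is nonempty. The boundary components are copies of $\mathbb{RP}^3$, so we get a closed smooth $\mathbb Z_\ell$-manifold $X$ with $b_2(X)=0$. By naturality of $\sigma$, the images of $x$ and $tx$ are partners in $X$. Lemma 2 gives
$$\{\pm2a,\pm b\}=\{\pm a,\pm2b\}\pmod \ell.$$
This requires $\ell=3$ or $a\equiv\pm b$, a contradiction.

**3.6** Suppose that we are in case (c).

The orders of $\lambda$ and $\mu$ are coprime, so $C=C_1\times C_2$ with $P$ acting on $C_j\neq1$ through $\omega_j$. The common kernel $P_0=P\cap H^+$ is abelian, contains $\Phi(P)$, and has no involutions outside $B$. Every element with $\omega_1=\omega_2=-1$ is an involution.

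If $\omega_j\ne1$, let $R_j\subset\Phi(P)$ be generated by the squares of the elements of $P$ with $\omega_j=-1$. If $\omega_j=1$, let $R_j=[P,P]$. A 2-dimensional representation of $C_j\rtimes P$ which is nontrivial on $C_j$ has determinant $\omega_j$, and hence kills $R_j$. Conversely, $P/R_j$ is generalized dihedral or abelian. So every character of $B$ which is trivial on $B\cap R_j$ is the central character of a 2-dimensional representation of $G$ which is faithful on $C_j$.

By minimality, $C_j\rtimes P$ embeds in ${\rm O}(2)\times{\rm O}(2)$. One factor kills $R_j$, and the other maps it injectively to rotations. So $R_j$ is cyclic.

The groups $R_1$ and $R_2$ contain the same involution $z$. Otherwise we could choose two different nontrivial characters of $B$, trivial on $B\cap R_1$ and $B\cap R_2$ respectively, and embed $G$ in ${\rm O}(2)\times{\rm O}(2)$.

Choose $\rho:P\to{\rm O}(2)$ with $\rho(z)\neq1$. It is faithful on $R_1$ and $R_2$, and $\rho(z)=-1$. Whenever $\omega_j\neq1$, there is an element $t_j$ with $\omega_j(t_j)=-1$ such that $\rho(t_j)$ is a rotation of order at least four.

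Assume that one character is trivial, say $\omega_1$. Then $\rho(P)$ is nonabelian, so $\rho(a)$ is a reflection for some $a\in P_0$. Since $a$ commutes with $t_2^2$, we have $\rho(t_2)^2=-1$. Faithfulness on $R_1$ and $R_2$ gives $t_2^2=z$, $(t_2a)^2=1$ and $[t_2,a]=z$. It follows that $a^2=1$. So $a$ lies in $B$ and is central, a contradiction.

Thus both $t_1$ and $t_2$ exist. They are not involutions, so $\omega_2(t_1)=\omega_1(t_2)=1$, and $t_1t_2$ and $t_1t_2^{-1}$ are involutions. Applying $\rho$ gives $t_1^2=t_2^2=z$, and then $t_1$ and $t_2$ commute.

Put $t=t_2$ and $s=t_1t_2$, and choose $w\in B\setminus\langle z\rangle$. From now on $p$ and $q$ denote primes dividing $|C_1|$ and $|C_2|$. Then $G$ contains
$$G_{p,q}=(\mathbb Z_p\times\mathbb Z_q)\rtimes(\langle t\rangle\times\langle s\rangle\times\langle w\rangle).$$
Here $t$ has order four, centralizes $\mathbb Z_p$ and inverts $\mathbb Z_q$. The involution $s$ inverts both groups, and the involution $w$ is central.

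A 2-dimensional representation of $G_{p,q}$ is nontrivial on at most one of $\mathbb Z_p,\mathbb Z_q$, and if it is nontrivial on one it kills $z$. By Lemma 1 c), $G_{p,q}$ does not embed in ${\rm O}(4)$. So $G=G_{p,q}$ by minimality.

**3.7** Suppose finally that $G=G_{p,q}$.

Let $Y\subset M^C$ be the set of points at which $\mathbb Z_p$ and $\mathbb Z_q$ fix complementary planes. Every odd part falls under case (c), so it lies in $Y$, and $|Y|\equiv2\pmod 4$. Stabilizers of points of $Y$ lie in $H=\ker\omega_1\omega_2$. In particular $t$ fixes no point of $Y$, and the points not fixed by $B$ lie in orbits of length divisible by four.

Let $Y_0$ consist of the points of $Y^B$ at which $z$ acts as $-1$. Let $Y_p$ consist of the points of $Y$ lying on surfaces fixed pointwise by $\mathbb Z_p\times\langle z\rangle$, and define $Y_q$ likewise. These sets are disjoint and invariant, and they cover $Y^B$. Therefore
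$$|Y_0|+|Y_p|+|Y_q|\equiv2\pmod4 .$$
We show that each term is divisible by four.

*The set $Y_0$.* For $u\in\{w,wz\}$, let $F_1$ and $F_2$ be the unions of the surfaces fixed pointwise by $\mathbb Z_p\times\langle u\rangle$ and by $\mathbb Z_q\times\langle uz\rangle$. Then $Y_0$ is the disjoint union of the two resulting sets $F_1\cap F_2$.

Blow up all isolated fixed points $y$ of $z$, equivariantly for $\langle t\rangle$, and divide by $z$. We obtain a closed smooth 4-manifold $N$ on which $t$ is an involution. The exceptional spheres $S_y$ have square $-2$ and form an orthogonal basis of $H_2(N;\mathbb Q)$.

By Donaldson's theorem [D], the definite form on $H_2(N)/{\rm torsion}$ is diagonalizable. So the $S_y$ have the form $\pm e_i\pm e_j$, and they fall into pairs with equal support. The pairs $\{y,y^*\}$ are characterized by $S_y+S_{y^*}$ being divisible by two, so $t$ permutes them.

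Each $F_j$ has a $z$-invariant orientation. Its image defines an integral class in $N$ which meets $S_y$ an odd number of times exactly when $y\in F_j$. Hence $F_1\cap F_2$ is a union of pairs.

If the number of these pairs were odd, one of them would be $\{y,ty\}$. The integral class $e=(S_y-tS_y)/2$ would then satisfy $te=-e$ and $e\cdot te=1$. By Arnold's lemma [A], $e\cdot te\equiv e\cdot \Sigma\pmod2$, where $\Sigma$ is the 2-dimensional part of $N^t$. But $\Sigma$ is the image of the surfaces fixed by the element $t$ of order four in the blow-up, so it is orientable. Then $e\cdot\Sigma=te\cdot t\Sigma=-e\cdot\Sigma$ is zero, a contradiction.

*The set $Y_p$.* Consider the connected surfaces $F$ which are fixed pointwise by $\mathbb Z_p\times\langle z\rangle$ but not by $\mathbb Z_q$. The fixed points of $\mathbb Z_q$ on them form the union of $Y_p$ and a set $Y'$ of isolated points of $M^{\mathbb Z_q}$.

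Let $y\in Y'\cap F$. The $\mathbb Z_q$-equivariant line bundle associated with $F$ is trivial off $F$ and has nontrivial weight at $y$. It has finite order, so its weight at a fixed point is determined by $\sigma$. Hence the partner of $y$ also lies on $F$, and $|Y'\cap F|$ is even.

The product of the two rotation numbers of a generator of $\mathbb Z_q$ is a nonzero $G$-invariant function on $Y'$ which changes sign between partners. As all orbits have even length, $|Y'|$ is divisible by four.

The points of $Y_p\cap F$ are the intersection points of $F$ with the orientable surfaces in $M^{\mathbb Z_q}$, so their number is even. Thus every $|F^{\mathbb Z_q}|$ is even, and the surfaces which are not $G$-invariant contribute a multiple of four in total. For the invariant ones, $|F^{\mathbb Z_q}|$ is divisible by four by Lemma 4. So $|Y_p|$ is divisible by four.

Exchanging $p$ with $q$ and $t$ with $ts$ gives the same conclusion for $Y_q$. This contradiction proves Theorem 1. ∎

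## 4. Proof of the Corollary and of Theorem 2

A subgroup of odd order of ${\rm SO}(5)$ is abelian of rank at most two. So if $G$ satisfies condition iii), its Sylow subgroups of odd order are abelian of rank at most two, and an element of odd order centralizes every cyclic subgroup which it normalizes.

*Proof of the Corollary.* Every 2-subgroup of ${\rm SO}(5)$ is generated by four elements [MeZ1, Proposition 3.1]. By Gorenstein and Harada [GH] (see also [MeZ1, section 3]), a simple group satisfying iii) is therefore of Lie type in odd characteristic, or one of
$${\rm PSL}(2,8),\ {\rm PSL}(2,16),\ {\rm Sz}(8),$$
$${\rm PSL}(3,4),\ {\rm PSU}(3,4),\ \mathbb A_7,\dots,\mathbb A_{11},\ M_{11},\ M_{12},\ M_{22},\ M_{23},\ J_1,\ J_2,\ J_3,\ {\rm McL},\ {\rm Ly}.$$
Each group in the second line has a nonabelian subgroup of order 21, 39, 55 or 57 [C]. The Sylow 2-subgroup of ${\rm Sz}(8)$ has center $(\mathbb Z_2)^3$ contained in its Frattini subgroup, so it is excluded by Lemma 1 c).

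In odd characteristic $p$, the condition on Sylow $p$-subgroups leaves only ${\rm PSL}(2,p)$ and ${\rm PSL}(2,p^2)$. These induce on a subgroup $\mathbb Z_p$ a group of automorphisms of order $(p-1)/2$ and $p-1$ respectively. By iii) this order divides four, which leaves $\mathbb A_5$, $\mathbb A_6$ and ${\rm PSL}(2,25)$.

Conversely, by Dickson's list of the subgroups of ${\rm PSL}(2,q)$, a hyperelementary subgroup of one of the five groups is cyclic, dihedral, $(\mathbb Z_2)^3$, $(\mathbb Z_2)^4$, $(\mathbb Z_3)^2$, $(\mathbb Z_5)^2$ or $\mathbb Z_5\rtimes\mathbb Z_4$. All of these lie in ${\rm O}(4)$. ∎

Now let $G$ and $M$ be as in Theorem 2. We follow the scheme of [MeZ2], based on the generalized Fitting subgroup, with Theorem 1 covering the primes where Smith theory fails.

If the Sylow $p$-subgroups are noncyclic, then $M$ is a $\mathbb Z_p$-homology sphere. The fixed sets of the nontrivial subgroups of an elementary abelian $p$-group $A\subset G$ are then spheres or empty. By [DH] their dimensions are those of a linear action $V:A\to{\rm SO}(5)$. For $p=2$ these dimensions determine $V$, so $V$ is invariant under the normalizer of $A$.

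**Lemma 5.** *Under the hypothesis of Theorem 2:*

*a) If $G$ leaves a 2-sphere invariant, it embeds in ${\rm S}({\rm O}(3)\times{\rm O}(2))$.*

*b) If $(\mathbb Z_p)^2$ is normal in $G$, with $p$ odd, then $G$ preserves a pair of its subgroups of order $p$ and embeds in ${\rm O}(4)$.*

*c) If $G$ has a normal four-group whose involutions are conjugate, then $G$ embeds in ${\rm S}({\rm O}(3)\times{\rm O}(2))$, with the four-group in ${\rm SO}(3)$.*

*d) If $A=(\mathbb Z_2)^4$ is normal in $G$, then $G/A$ embeds in $\mathbb S_5$ and $G$ embeds in ${\rm SO}(5)$.*

*Proof.* a) The normal bundle is holomorphically trivial. Combine the action on the sphere with the 2-dimensional representation $J(S^2)$ on its holomorphic sections.

b) Exactly two subgroups of order $p$ fix 2-spheres $S_1,S_2$. These meet in two points of opposite sign. An element acting trivially on the 4-dimensional representation $J(S_1\cup S_2)$ preserves each sphere and its orientation. So it fixes both points, and it acts trivially on their tangent spaces.

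c) The four-group fixes a circle, which cuts the fixed spheres of the three involutions into six discs. These trivialize the normal bundle of the circle, and $G$ acts on this trivialization by signed permutations. Combine this with the action on the circle.

d) Exactly five subgroups of index two in $A$ have fixed points, two each. So $G$ maps to $\mathbb Z_2\wr\mathbb S_5\subset{\rm O}(5)$. An element preserving each pair centralizes $A$, and fixes one of the points after multiplication by an element of $A$. It therefore lies in $A$, since $(\mathbb Z_2)^3$ is its own centralizer in ${\rm SO}(4)$. The group $A$ maps isomorphically to the even sign changes. Hence $G$ embeds in ${\rm O}(5)/\{\pm1\}\cong{\rm SO}(5)$. ∎

*Proof of Theorem 2.* By Lemma 5 b) we may assume that the odd part $C$ of the Fitting subgroup is cyclic.

If the generalized Fitting subgroup is cyclic, then $G/C$ is a 2-group by the remark at the start of this section, and Theorem 1 applies. This covers the case of cyclic Sylow 2-subgroups. So we may assume that $M$ is a $\mathbb Z_2$-homology sphere, and that $G$ has a nontrivial normal 2-subgroup or a nontrivial maximal semisimple normal subgroup $E$.

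**4.1** Suppose that $G$ has a minimal normal 2-subgroup $A$.

Its rank is at most four, and ranks two and four are covered by Lemma 5. In rank three, $G$ would permute the seven nontrivial characters of $A$ transitively, contradicting the invariance of $V$. So let $A=\langle z\rangle$. By Lemma 5 a) we may assume that $M^z$ consists of two points. We may also assume that their stabilizer $H\subset{\rm SO}(4)=S^3\times_{\mathbb Z_2}S^3$ has index two. Fix $t\in G\setminus H$.

If both projections of $H$ to ${\rm SO}(3)$ are cyclic or dihedral, then $G$ has a normal abelian 2-complement. This equals $C$, so $G$ is hyperelementary. We may therefore assume that the left projection $H_L$ is $\mathbb A_4$, $\mathbb S_4$ or $\mathbb A_5$.

Suppose that $H$ meets the left factor $S^3$ only in $\langle z\rangle$. Then $H/\langle z\rangle$ is the graph of an isomorphism between the two projections, and $H\cong\langle z\rangle\times H_L$. For $\mathbb A_4$ and $\mathbb S_4$, Lemma 5 c) applies.

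For $\mathbb A_5$, the quotient $G/\mathbb A_5$ is not cyclic. Otherwise some $g\notin H$ would satisfy $g^2=z$, and would have no fixed point. So $G$ is $\mathbb A_5\times(\mathbb Z_2)^2$ or $\mathbb S_5\times\mathbb Z_2$, and both lie in ${\rm O}(4)$.

In the remaining case $H$ has a normal subgroup $Q$ in the left factor which is the quaternion group $Q_8$ or the binary dodecahedral group. By the $G$-signature theorem, an element of order four which is a left multiplication at one point of $M^z$ is a right multiplication at the other. So $tQt^{-1}$ lies in the right factor, and $N=Q\times_{\mathbb Z_2}tQt^{-1}$ is normal in $G$.

The tensor product of $Q\subset{\rm SU}(2)$ with its conjugate under $t$ is a faithful, $G$-invariant, absolutely irreducible real representation of $N$. The obstruction to extending it to $G$ lies in $H^2(G/N;\pm1)$ and is detected on a Sylow 2-subgroup $P/(P\cap N)$.

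By Theorem 1, $P$ embeds in ${\rm O}(4)$. This embedding extends the unique faithful 4-dimensional representation of $P\cap N=Q_8\times_{\mathbb Z_2}Q_8$, which is absolutely irreducible. So the obstruction vanishes. The kernel of the resulting map $G\to{\rm O}(4)$ centralizes $N$, hence lies in $\langle z\rangle$ and is trivial.

**4.2** Suppose that $G$ has no nontrivial normal 2-subgroup, and $E\ne1$.

The center of $E$ has odd order, and it is trivial by transfer since the odd Sylow subgroups are abelian. So $E$ is a product of groups from the Corollary. The invariance of $V$ excludes ${\rm PSL}(2,8)$ and ${\rm PSL}(2,16)$. Lemma 5 b) excludes ${\rm PSL}(2,25)$, whose Borel subgroup permutes the six subgroups $\mathbb Z_5$ in orbits of length three. Lemma 5 d) excludes $\mathbb A_4\times\mathbb A_4$. Hence $E$ is $\mathbb A_5$ or $\mathbb A_6$.

Let $D$ be the centralizer of $E$. Lemma 5 c), applied to $\mathbb A_4\times D$, embeds $D$ in ${\rm O}(2)$. If $D\neq1$, then $C\ne1$.

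Let $E=\mathbb A_6$. By Lemma 5 b), $((\mathbb Z_3)^2\rtimes\mathbb Z_4)\times D$ embeds in ${\rm O}(4)$. The first factor acts absolutely irreducibly, so $|D|\le 2$ and hence $D=1$. The same lemma excludes ${\rm PGL}(2,9)$ and $M_{10}$, whose Sylow 3-normalizers permute the four subgroups $\mathbb Z_3$ transitively. So $G\subset\mathbb S_6\subset{\rm SO}(5)$.

Let $E=\mathbb A_5$. The groups $\mathbb A_5\times D$ and $\mathbb S_5$ embed in ${\rm SO}(5)$, so assume that $G/D\cong\mathbb S_5$ and that $C$ has a subgroup $\mathbb Z_r$ of prime order. The group $G$ is generated by $E$ and the normalizer of a four-group of $E$. By Lemma 5 c) it therefore acts on $\mathbb Z_r$ by $\pm1$.

Choose a 2-element $g$ inducing an automorphism of order four on some $\mathbb Z_5\subset E$. Then $(\mathbb Z_5\times\mathbb Z_r)\rtimes\langle g\rangle$ embeds in ${\rm O}(4)$, by Theorem 1 if $r\ne5$ and by Lemma 5 b) if $r=5$. In $\mathbb C^4$ the group $\mathbb Z_5$ has four distinct eigenlines, each preserved by $\mathbb Z_r$. The element $g^2$ centralizes $\mathbb Z_r$ and maps each line to its complex conjugate. So $\mathbb Z_r$ acts trivially, a contradiction. ∎

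## 5. Some comments on other coefficients and on locally linear actions

If a prime $\ell$ does not divide $|G|$, the module $H_1(W_1;\mathbb Z_{(\ell)})$ in 3.1 is free over $\mathbb Z_{(\ell)}G$. Attaching the 2-handles along a basis then produces a $\mathbb Z_\ell$-homology 4-sphere. In particular, condition iii) also characterizes the groups of odd order which act on $\mathbb Z_2$-homology 4-spheres. The group $(\mathbb Z_5)^2\rtimes\mathbb Z_3$ shows that the hypothesis of Theorem 2 cannot be dropped, even for these manifolds.

Lemma 2 and the use of Donaldson's theorem in 3.7 depend on the smooth structure, and we do not know a topological substitute for them. This leaves the following open.

**Question.** Does Theorem 1 hold for locally linear actions? A test case is $\mathbb Z_3\times(\mathbb Z_5\rtimes\mathbb Z_4)$, with $\mathbb Z_4$ acting faithfully on $\mathbb Z_5$. It is hyperelementary and does not embed in ${\rm SO}(5)$, so it has no smooth action on a rational homology 4-sphere.
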